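\documentclass[reqno]{amsart}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\arabic*.}}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=Maroon,citecolor=OliveGreen}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\renewcommand\subset{\subseteq}
\renewcommand\supset{\supseteq}
\renewcommand\phi{\varphi}
\newcommand\floor[1]{\left\lfloor{#1}\right\rfloor}
\newcommand\ceil[1]{\left\lceil{#1}\right\rceil}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\UU{\mathcal{U}}
\def\Comm{\operatorname{Comm}}

\begin{document}

\title[Probabilistic nilpotency of class two]{A short proof of the structure theorem for probabilistically nilpotent groups of class two}
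\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $G$ be a finite group in which $[x,y,z] = 1$ with probability at least $\eps > 0$.
    Eberhard and Shumyatsky proved that $G$ has a normal subgroup $H$ of class at most 4
    whose index and fourth lower central term have size bounded in terms of $\eps$.
    We give a short elementary proof.
    It rests on two applications of the fact that a few random elements
    are likely to meet every coset of a subgroup of small index.
    We also deduce the companion theorem for infinite groups with a covering condition on commutators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group $G$ and $k \geq 1$ write
\[
    d_k(G) = \P_{x_1, \dots, x_{k+1} \in G}([x_1, \dots, x_{k+1}] = 1),
\]
where the $x_i$ are independent and uniformly distributed.
Groups for which this quantity stays above a fixed positive constant are called
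\emph{probabilistically nilpotent of class $k$}.

The case $k = 1$ was settled by Peter Neumann~\cite{pneumann}:
if $d_1(G) \geq \eps > 0$ then some subgroup of $\eps$-bounded index has a derived subgroup of $\eps$-bounded order.%
\footnote{A quantity is \emph{$(a, b, \dots)$-bounded} if it is finite and has an upper bound depending on nothing but $a, b, \dots$.
We omit the parameters once they have been fixed.}
Larger $k$ were considered by Shalev~\cite{shalev}, who treated groups with boundedly many generators,
and by Martino, Tointon, Valiunas, and Ventura~\cite{MTVV}.
For $k = 2$, with no restriction on the number of generators,
Eberhard and Shumyatsky~\cite{ES} obtained the following answer.

\begin{theorem}[Eberhard--Shumyatsky]
    \label{thm:main}
    Every finite group $G$ with $d_2(G) \geq \eps > 0$ has a normal subgroup $H$
    for which $\gamma_5(H) = 1$ and the numbers $[G:H]$ and $|\gamma_4(H)|$ are $\eps$-bounded.
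\end{theorem}

They also showed by example that one cannot ask for $\gamma_4(H) = 1$,
and they proved a version for groups which may be infinite.
Write $\Comm(G,G)$ for the set of all commutators in $G$.
The \emph{commutator covering condition}, for a positive integer $n$ and a finite set $S \subset G$, is
\begin{equation}
    \label{eq:covering}
    \Comm(G,G) \subset BS, \qquad \text{where}~B = \{x \in G : |x^G| \leq n\}.
\end{equation}

\begin{theorem}[Eberhard--Shumyatsky]
    \label{thm:covering}
    Every group $G$ satisfying \eqref{eq:covering} has a normal subgroup $H$
    for which $\gamma_5(H) = 1$ and the numbers $[G:H]$ and $|\gamma_4(H)|$ are $(n, |S|)$-bounded.
\end{theorem}

The proof in \cite{ES} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:covering} and then has three stages.
The first extends an argument of Dierings and Shumyatsky~\cite{dieshu} to produce a soluble subgroup.
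The second produces a nilpotent subgroup, using Hall's nilpotency criterion, Engel conditions, and coprime action.
The third lowers the class to 4, using a local form of Baer's theorem,
a structure theorem for biased multilinear maps, and a rank-reduction lemma for 4-linear maps.
Detomi, Morigi, and Shumyatsky later carried the first two stages over to longer commutators~\cite{DMS1}
and obtained more information about $G'$ under \eqref{eq:covering}~\cite{DMS2}.
We are not aware of any other proof of either theorem.

The purpose of this paper is to give a proof that needs none of the three stages.
We prove Theorem~\ref{thm:main} directly, from commutator identities, counting, and Neumann's theorem
(which the same method also proves, see Remark~\ref{rem:neumann}).
Theorem~\ref{thm:covering} then follows by a compactness argument.
No result of \cite{ES} is assumed.

We do not know how to treat $d_k$ for $k \geq 3$ in this way.
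Our argument uses the fact that $\{x : [x,g] \in L\}$ is a subgroup whenever $L$ is a normal subgroup,
and we have no substitute for this for longer commutators.

\section{Outline}

Assume $d_2(G) \geq \eps$.
The idea is to trap the third lower central term of a large subgroup
inside a product of boundedly many normal subgroups, each of which is almost central.
\begin{enumerate}
    \item In Section~\ref{sec:small} we attach to each element $g$ of a bounded-index subgroup $G_0$
    a bounded-index subgroup $T_g$ such that the commutators $[x,g]$ with $x \in T_g$ have boundedly many conjugates.
    Let $N_g$ be the normal closure of these commutators.
    This preliminary step is adapted from \cite{ES}.
    \item In Section~\ref{sec:almost-central} we show that $N_g$ is almost central:
    $|[N_g, U_g]|$ is bounded for some normal subgroup $U_g$ of bounded index.
    \item In Section~\ref{sec:class-4} we find a bounded-index subgroup $K$ such that
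    $\gamma_3(K)$ lies in the product of boundedly many of the subgroups $N_g$.
    Theorem~\ref{thm:main} follows on taking one more commutator.
    \item In Section~\ref{sec:infinite} we apply Theorem~\ref{thm:main} to the finite sections
    of a group satisfying \eqref{eq:covering} and deduce Theorem~\ref{thm:covering}.
\end{enumerate}
Steps 2 and 3 are the new part of the proof.
Both depend on the same observation: $[x,g]$ depends only on the coset $C_G(g)x$,
and boundedly many random elements will represent all the cosets of most members
of any given family of bounded-index subgroups.

\section{Tools}

\subsection{Neumann's theorem}

We quote the result about $d_1$ in the following form.

\begin{theorem}[P.~Neumann~\cite{pneumann}; see also {\cite[Theorem~2.4]{eberhard}}]
    \label{thm:neumann}
    If $G$ is finite and $d_1(G) \geq \eps > 0$, there is a subgroup $L \leq G$ with $[G:L]$ and $|L'|$ both $\eps$-bounded.
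\end{theorem}

\subsection{Two counting lemmas}

Both lemmas are standard. The first is essentially \cite[Lemma~2.1]{eberhard}.

\begin{lemma}
    \label{lem:generation}
    Let $G$ be a finite group and suppose $1 \in X = X^{-1} \subset G$ and $|X| \geq \delta |G|$.
    Then $\langle X \rangle = X^r$ for every integer $r \geq 3/\delta$.
\end{lemma}
\begin{proof}
    Let $\ell$ be the greatest length of an element of $\langle X\rangle$ as a word in $X$.
    For $0 \leq j \leq \floor{\ell/3}$ choose $g_j$ of length exactly $3j$.
    The elements of $g_j X$ have length within $1$ of $3j$, so these sets are disjoint.
    Hence $\floor{\ell/3} + 1 \leq 1/\delta$, and $\ell < 3/\delta$.
\end{proof}

\begin{lemma}
    \label{lem:transversal}
    Let $(P_\omega)_{\omega \in \Omega}$ be a finite family of subgroups of index at most $n$ in a finite group $T$.
    Then there is a set $X \subset T$ of $n$-bounded size such that $T = P_\omega X$ for at least half of all $\omega \in \Omega$.
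\end{lemma}
\begin{proof}
    Let $X$ consist of $t = \ceil{n \log (2n)}$ independent uniformly random elements of $T$.
    For each $\omega$, the probability that $X$ misses some right coset of $P_\omega$ is at most $n(1-1/n)^t \leq 1/2$.
    Thus the expected number of $\omega$ with $T = P_\omega X$ is at least $|\Omega|/2$.
\end{proof}

\subsection{Centralizers of conjugacy classes}

Our conventions are $x^y = y^{-1}xy$, $[x,y] = x^{-1}x^y$, and $[x,y,z] = [[x,y],z]$, so that
\begin{equation}
    \label{eq:identities}
    [xy, z] = [x,z]^y [y,z], \qquad [x, yz] = [x,z][x,y]^z.
\end{equation}
For an element $x$ of a finite group $G$, we use the normal subgroup $C_G(x^G)$ in preference to $C_G(x)$, and we put
\[
    \nu(x) = [G : C_G(x^G)].
\]
As $G / C_G(x^G)$ permutes $x^G$ faithfully and transitively,
\begin{equation}
    \label{eq:nu-class}
    |x^G| \leq \nu(x) \leq |x^G|!.
\end{equation}
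If $x$ is in the normal closure of $\{x_1, \dots, x_k\}$ then $C_G(x^G) \supset \bigcap_i C_G(x_i^G)$,
so $\nu(x) \leq \nu(x_1) \cdots \nu(x_k)$.
Together with \eqref{eq:identities} this gives
\begin{gather}
    \label{eq:nu-basic}
    \nu([x^{\pm 1}, y^{\pm 1}]) = \nu([x,y]) \leq \nu(x), \\
    \label{eq:nu-submult}
    \nu([xy, z]) \leq \nu([x,z])\,\nu([y,z]), \qquad \nu([x, yz]) \leq \nu([x,y])\,\nu([x,z]).
\end{gather}

\section{From positive probability to small commutators}
\label{sec:small}

In this section $G$ is a finite group with $d_2(G) \geq \eps > 0$. Put
\[
    m = \floor{2/\eps}!, \qquad A = \{a \in G : \nu(a) \leq m\}.
\]
Since $d_2(G)$ is the mean of $1/|[x,y]^G|$ over $x, y \in G$,
we have $|[x,y]^G| \leq 2/\eps$ with probability at least $\eps/2$.
Hence, by \eqref{eq:nu-class},
\begin{equation}
    \label{eq:many-small}
    \P_{x, y \in G}([x,y] \in A) \geq \eps/2.
\end{equation}
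The following argument is the opening part of the proof of the metric form of Neumann's theorem in \cite{ES},
with $\nu$ in place of the class size.

\begin{lemma}
    \label{lem:Tg}
    There is a normal subgroup $G_0$ of $\eps$-bounded index in $G$ with the following property.
    For each $g \in G_0$ there is a subgroup $T_g$ with $A \subset T_g \leq G$ such that
    $[G : T_g]$ and $\max_{x \in T_g} \nu([x,g])$ are $\eps$-bounded.
\end{lemma}
\begin{proof}
    For $y \in G$ let $D_y = \{x \in G : [x,y] \in A\}$.
    By \eqref{eq:nu-basic}, $D_y = D_y^{-1} = D_{y^{-1}}$ and $1 \in A \subset D_y$.
    Let $Y$ be the set of $y$ such that $|D_y| \geq \eps|G|/4$.
    Then $Y$ contains $1$ and is closed under inversion and conjugation,
    and $|Y| \geq \eps|G|/4$ by \eqref{eq:many-small}.
    Thus $G_0 = \langle Y \rangle$ is normal and has index at most $4/\eps$.

    Let $r = \ceil{12/\eps}$.
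    By Lemma~\ref{lem:generation}, $G_0 = Y^r$, and $\langle D_y \rangle = D_y^r$ for all $y \in Y$.
    Given $g \in G_0$, write $g = y_1 \cdots y_r$ with $y_i \in Y$ and let
    \[
        T_g = \langle D_{y_1} \rangle \cap \dots \cap \langle D_{y_r} \rangle.
    \]
    Then $A \subset T_g$ and $[G : T_g] \leq (4/\eps)^r$.
    If $x \in T_g$ then \eqref{eq:nu-submult} gives first $\nu([x, y_i]) \leq m^r$ for each $i$
    and then $\nu([x,g]) \leq m^{r^2}$.
\end{proof}

\section{From small commutators to almost central subgroups}
\label{sec:almost-central}

Here we study the commutators with one fixed element $g$.

\begin{proposition}
    \label{prop:almost-central}
    Let $G$ be a finite group, let $T \leq G$ and $g \in G$, and assume $\nu([x,g]) \leq n$ for all $x \in T$.
    Let $N$ be the normal closure in $G$ of $\{[x,g] : x \in T\}$.
    Then $G$ has a normal subgroup $U$ such that $[G:U]$ and $|[N,U]|$ are $n$-bounded and $[N,U,U] = 1$.
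\end{proposition}

\begin{remark}
    Exchanging the two sides of a commutation relation, as we do below, is a familiar device.
    Compare the relative forms of Neumann's theorem in \cite[Proposition~1.2]{DS} and \cite{ES},
    and the symmetry of FC-centralizers used by Hempel and Palac\'in~\cite{HP}.
    Those results concern a pair of subgroups, whereas our commutators $[x,g]$ need not form a subgroup.
    Under a hypothesis similar to ours, Shumyatsky~\cite{shumyatsky} bounds $|N'|$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:almost-central}]
    For $z \in G$ let
    \[
        P_z = \{x \in T : [x,g] \in C_G(z^G)\}.
    \]
    This is a subgroup, being the centralizer in $T$ of $g$ modulo the normal subgroup $C_G(z^G)$.
    Now $x \in P_z$ if and only if $z \in C_G([x,g]^G)$,
    because each condition says that the classes $[x,g]^G$ and $z^G$ commute elementwise.
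    Therefore
    \[
        \E_{z \in G} \frac{1}{[T : P_z]} = \E_{x \in T} \frac{1}{\nu([x,g])} \geq \frac1n,
    \]
    and so $[T : P_z] \leq 2n$ for at least $|G|/(2n)$ elements $z$.
    By Lemma~\ref{lem:transversal} there is a set $X \subset T$ of $n$-bounded size such that
    $T = P_z X$ for at least $|G|/(4n)$ elements $z$.

    Let $W$ be the normal closure of $\{[x,g] : x \in X\}$.
    Suppose $T = P_z X$.
    For $p \in P_z$ and $x \in X$ we have
    \[
        [px, g] = [p,g]^x [x,g] \in C_G(z^G)\,W,
    \]
    so $N \leq C_G(z^G)\,W$, and $z$ centralizes $N/W$.
    Hence $C_G(N/W)$ has index at most $4n$ in $G$.
    Also $C_G(W)$ has index at most $n^{|X|}$.
    Thus
    \[
        U = C_G(N/W) \cap C_G(W)
    \]
    is a normal subgroup of $n$-bounded index.
    We have $[N,U] \leq W \cap U \leq Z(U)$, so $[N,U,U] = 1$.

    It remains to bound $|[N,U]|$.
    The group $W$ is generated by at most $n|X|$ elements,
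    so by Schreier's lemma its bounded-index subgroup $W \cap U$ has boundedly many generators.
    Since $W \cap U$ is abelian, the same holds for $[N,U]$.
    Finally, $[N,U]$ is generated by the elements $[a,u]$ with $u \in U$ and $a$ conjugate to some $[x,g]$, $x \in T$.
    For each such $a$ the map $u \mapsto [a,u]$ is a homomorphism $U \to Z(U)$, by \eqref{eq:identities},
    and it takes at most $|a^G| \leq n$ values, so $[a,u]^{n!} = 1$.
    Thus the abelian group $[N,U]$ has bounded rank and bounded exponent, and hence bounded order.
\end{proof}

\begin{remark}
    \label{rem:neumann}
    The proof works equally well with $x$ in place of $[x,g]$ throughout, and in that form it implies Theorem~\ref{thm:neumann}.
    Indeed, if $d_1(G) \geq \eps$ then the set $A = \{a : \nu(a) \leq \floor{2/\eps}!\}$ has size at least $\eps|G|/2$.
    So $T = \langle A \rangle$ has bounded index, $\nu$ is bounded on $T$ by Lemma~\ref{lem:generation},
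    and we may take $L = T \cap U$.
\end{remark}

\section{From almost central subgroups to class four}
\label{sec:class-4}

We return to a finite group $G$ with $d_2(G) \geq \eps > 0$, and ``bounded'' now means ``$\eps$-bounded''.
Keep $m$, $A$, $G_0$, and $T_g$ from Section~\ref{sec:small}.
For $g \in G_0$ let $N_g$ be the normal closure in $G$ of $\{[x,g] : x \in T_g\}$.

\begin{proposition}
    \label{prop:gamma3}
    There are a subgroup $K \leq G$ of bounded index and a set $E \subset G_0$ of bounded size such that
    \[
        \gamma_3(K) \leq \prod_{g \in E} N_g.
    \]
\end{proposition}
\begin{proof}
    Apply Lemma~\ref{lem:transversal} in $G_0$ to the subgroups $C_{G_0}([x,y])$,
    indexed by the pairs $(x,y) \in G^2$ with $[x,y] \in A$.
    Each has index at most $m$.
    In view of \eqref{eq:many-small}, we obtain a set $X \subset G_0$ of bounded size such that the conditions
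    \begin{equation}
        \label{eq:good-pair}
        [x,y] \in A, \qquad G_0 = C_{G_0}([x,y])\,X
    \end{equation}
    both hold for at least $\eps|G|^2/4$ pairs $(x,y)$.
    Define normal subgroups of $G$ by
    \[
        M = \prod_{g \in X} N_g, \qquad Z = \{a \in G : [a, G_0] \leq M\}.
    \]
    Suppose $(x,y)$ satisfies \eqref{eq:good-pair} and let $a = [x,y]$.
    Any $z \in G_0$ has the form $cg$ with $c \in C_{G_0}(a)$ and $g \in X$,
    and then $[a,z] = [a,g]$, which is in $N_g$ because $a \in A \subset T_g$.
    Hence $a \in Z$.
    This shows that
    \[
        d_1(G/Z) \geq \eps/4.
    \]

    By Theorem~\ref{thm:neumann} there is a subgroup $L$ of bounded index in $G$ such that $|L'Z/Z|$ is bounded.
    Intersecting with $G_0$, we may assume $L \leq G_0$.
    Choose $R \subset L'$ of bounded size with $L' \subset RZ$, and let
    \[
        K = L \cap \bigcap_{g \in R} T_g.
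    \]
    Then $K$ has bounded index.
    For $g \in R$, $a \in Z$, and $k \in K$ we have
    \[
        [ga, k] = [g,k]^a [a,k] \in N_g M,
    \]
    since $k \in T_g$ and $k \in G_0$.
    Therefore $\gamma_3(K) \leq [L', K] \leq M \prod_{g \in R} N_g$, and we may take $E = X \cup R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Take $K$ and $E$ from Proposition~\ref{prop:gamma3}.
    For each $g \in E$, Lemma~\ref{lem:Tg} allows us to apply Proposition~\ref{prop:almost-central} with $T = T_g$.
    We get a normal subgroup $U_g$ of bounded index such that $|[N_g, U_g]|$ is bounded and $[N_g, U_g, U_g] = 1$.
    Let $H$ be the normal core of $K \cap \bigcap_{g \in E} U_g$.
    Then $[G:H]$ is bounded,
    \[
        \gamma_4(H) \leq \prod_{g \in E} [N_g, U_g]
    \]
    has bounded order, and $\gamma_5(H) \leq \prod_{g \in E} [N_g, U_g, U_g] = 1$.
\end{proof}

\section{Infinite groups}
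\label{sec:infinite}

In this section $G$ is any group satisfying \eqref{eq:covering}.
We need two routine facts about its subgroups.
The first is the pigeonhole argument used in \cite{ES} to pass from covering back to probability.

\begin{lemma}
    \label{lem:sections}
    If $Q$ is a finite quotient of a subgroup $\Gamma \leq G$ then $d_2(Q) \geq 1/(n^2|S|)$.
\end{lemma}
\begin{proof}
    Fix $y \in \Gamma$ and a set $R \subset \Gamma$ mapping bijectively onto $Q$.
    For some $s \in S$, at least $|Q|/|S|$ elements $x \in R$ satisfy $[x,y] \in Bs$.
    If $x_0$ is one of them, then each of them satisfies
    \[
        [xx_0^{-1}, y] = \big([x,y][x_0,y]^{-1}\big)^{x_0^{-1}} \in B^2.
    \]
    So for every $v \in Q$ at least $|Q|/|S|$ elements $u \in Q$ have $|[u,v]^Q| \leq n^2$.
\end{proof}

The second is a case of the theory of FC-nilpotent groups of Duguid and McLain~\cite{DM}.
We include the argument.

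\begin{lemma}
    \label{lem:residually-finite}
    Every finitely generated subgroup $\Gamma \leq G$ is residually finite.
\end{lemma}
\begin{proof}
    Let $F$ be the normal subgroup of $\Gamma$ formed by the elements with finitely many conjugates in $\Gamma$.
    Two commutators of $\Gamma$ lying in the same set $Bs$ agree modulo $F$, so $\Gamma/F$ has finitely many commutators.
    Its generators therefore have centralizers of finite index, and so its centre $\Delta/F$ has finite index.
    In particular $\Gamma/F$ is finitely presented, so $F$ is the normal closure of a finite subset of $F$.
    It follows that $C_\Gamma(F)$ has finite index in $\Gamma$.
    Now $\Delta \cap C_\Gamma(F)$ has finite index and is nilpotent of class at most 2.
    Finitely generated nilpotent groups are residually finite (see \cite[5.4.17]{robinson}), and hence so is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
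    Let $I$ be the set of finite subsets of $G$.
    For each $J \in I$, Lemma~\ref{lem:residually-finite} provides a homomorphism $\pi_J$ from $\langle J \rangle$
    onto a finite group $Q_J$ whose kernel contains no nontrivial element of $J$.
    By Lemma~\ref{lem:sections} and Theorem~\ref{thm:main}, $Q_J$ has a normal subgroup $H_J$ with
    \[
        [Q_J : H_J] \leq C, \qquad |\gamma_4(H_J)| \leq C, \qquad \gamma_5(H_J) = 1,
    \]
    where $C$ depends only on $n$ and $|S|$.

    The sets $\{J \in I : x \in J\}$, for $x \in G$, have the finite intersection property,
    so some ultrafilter $\UU$ on $I$ contains them all.
    Then $x \mapsto (\pi_J(x))_J$ embeds $G$ in the ultraproduct $Q^* = \prod_{\UU} Q_J$.
    The subgroup $H^* = \prod_{\UU} H_J$ is normal in $Q^*$, of index at most $C$ and class at most 4.
    Moreover $\gamma_4(H^*)$ is contained in $\prod_{\UU} \gamma_4(H_J)$, which has order at most $C$.
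    The subgroup $H = G \cap H^*$ is as required.
\end{proof}

\end{document}
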